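\documentclass[leqno, 12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Realizing ideal lattices and prime spectra\\ in finitely presented algebras}
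\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Higman embedding theorem that controls all two-sided ideals. Every recursively presented algebra $A$ embeds in a finitely presented algebra $R$ so that $J\mapsto RJR$ is a product-preserving bijection from the ideals of $A$ onto the proper ideals of $R$. The one additional ideal cannot be avoided in general, but it can for commutative rings: every recursively presented commutative ring is the center of a finitely presented ring with the same ideals. We deduce a description of the prime spectra of finitely generated algebras with a unique maximal ideal, and of the effectively open subsets of the spectra of finitely presented algebras. In particular, over any field there is a finitely presented algebra whose prime ideals form a chain isomorphic to the real interval $[0,1]$. This answers three questions of Abrams, Aranda Pino, Mesyan, and Smith.
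\end{abstract}

Hochster~\cite{Hochster} determined the prime spectra of commutative rings. For noncommutative rings, Abrams, Aranda Pino, Mesyan, and Smith~\cite{AAMS} realized a large class of posets as spectra, using Leavitt path algebras of graphs that are usually infinite. They asked whether every spectrum has Kaplansky's property that adjacent primes can be found between any two comparable ones (see also~\cite{Kap, Sarussi}). Behind such questions lies a more basic one: what can the ideals of a ring look like, when the ring is given by finitely many generators and relations? A commutative ring of this kind is noetherian. We show that without commutativity, and apart from one maximal ideal, any recursively presented algebra can serve as the pattern for both the lattice of ideals and their multiplication.

The closest earlier results are embedding theorems. Belyaev~\cite{Belyaev} proved the analogue for rings of Higman's theorem~\cite{Higman}, and Bahturin and Olshanskii~\cite{BO} made the embedding unital and undistorted. These results do not describe the ideals of the larger ring. Countably generated algebras are placed inside finitely \emph{generated} ones, with control of the radical or of certain primes, in~\cite{Beidar, Bell, AAJZ}. Two of our devices come from the work of Bokut and others on embeddings in simple algebras~\cite{Bokut, BCM}: coding letters by non-overlapping words, and adding relations of the form $swt=1$. The Boone--Higman conjecture for groups was recently proved in~\cite{OpenAI}, as we understand it by way of self-referential finitely presented algebras. Our construction is also self-referential, but it uses no result from that work.

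The plan is as follows. After recalling some background, we associate a ring $R(C,A)$ to a commutative ring $C$ and a $C$-algebra $A$. It is defined by infinitely many reduction rules, which give a normal form (Proposition~\ref{normalform}). Finitely many of the rules describe a machine that prints all of them, and this makes the ring finitely presented (Proposition~\ref{fp}). Our main result (Theorem~\ref{main}, with Corollary~\ref{fields}) determines its ideals. We then turn to prime spectra (Theorem~\ref{spectra}) and to the questions in~\cite{AAMS} (Corollary~\ref{interval}). The last section shows that the additional ideal is needed, both for lattices and for spectra.

\section{Prime spectra, reduction systems, and machines}

\noindent\textbf{\large{Rings and their spectra}}
\smallskip

We write $\N=\{0,1,2,\dots\}$. Rings and algebras are associative and unital, except that an algebra called $A$ need not be unital, and may be zero. Ideals are two-sided, and ideals of an algebra are closed under scalar multiplication. A proper ideal $P$ is \emph{prime} if $IJ\subseteq P$ forces $I\subseteq P$ or $J\subseteq P$, for all ideals $I,J$. The primes form a space $\Spec$, whose open sets are the sets $D(I)=\{P \mid I\not\subseteq P\}$.

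A \emph{pair} $(C,A)$ consists of a nonzero countable commutative ring $C$ and a countable $C$-algebra $A$ that is free as a $C$-module. The cases of most interest are those where $C$ is a field or $A=0$. Given enumerations $C=\{\lambda_i\}_{i\in\N}$ and $A=\{a_i\}_{i\in\N}$, with repetitions allowed, the \emph{table} of the pair is the set of true equations of the forms
\begin{gather*}
\lambda_i+\lambda_j=\lambda_k,\qquad \lambda_i\lambda_j=\lambda_k,\qquad \lambda_i=1,\\
a_i+a_j=a_k,\qquad a_ia_j=a_k,\qquad \lambda_ia_j=a_k .
\end{gather*}
The pair is \emph{recursively presented} if the table is recursively enumerable (r.e.)\ for some enumerations. This holds when $C$ and $A$ are given by countably many generators and r.e.\ sets of relations. We do not assume that the word problem is solvable, or that $A$ has a computable basis.

For an arbitrary field $K$, a $K$-algebra is \emph{recursively presented} if it has a presentation by countably many generators and an r.e.\ set of relations with coefficients in a finitely generated subfield of $K$. Every finitely presented algebra is of this kind.

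\bigskip
\noindent\textbf{\large{Reduction systems}}
\smallskip

Let $\mathcal{L}$ be an alphabet whose letters have positive integer weights. The weight of a word is the sum of the weights of its letters. A \emph{rule} $L\to f$ consists of a word $L$ and a $C$-linear combination $f$ of words of smaller weight. Given a set of rules, let $\J_m\subseteq C\langle\mathcal{L}\rangle$ be the $C$-span of the elements $u(L-f)v$, where $u,v$ are words and $uLv$ has weight at most $m$. Then $\J=\bigcup_m\J_m$ is an ideal.

A word is \emph{irreducible} if none of its factors is the left side of a rule. An \emph{ambiguity} is a word covered by occurrences of two left sides that overlap, or of which one contains the other. An ambiguity of weight $m$ is \emph{resolvable} if the results of applying the two rules differ by an element of $\J_{m-1}$. We use the following form of~\cite[Theorem 1.2]{Bergman}.

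\begin{theorem}[Bergman]\label{diamond}
If all ambiguities are resolvable, then the irreducible words form a $C$-basis of $C\langle\mathcal{L}\rangle/\J$.
\end{theorem}

\noindent\textbf{\large{Machines}}
\smallskip

An \emph{expression} is a finite formal sum $\pm w_1\pm\dots\pm w_r$ of words in two letters $x,y$. It has a \emph{value} in $\Z\langle x,y\rangle$. Let $\E_0,\E_1,\dots$ be a standard numbering of the r.e.\ sets of expressions. Define $3\times 3$ matrices over $\Z\langle x,y\rangle$ by
$$N_x=\begin{pmatrix}1&0&0\\0&x&0\\0&0&1\end{pmatrix},\qquad
N_y=\begin{pmatrix}1&0&0\\0&y&0\\0&0&1\end{pmatrix},\qquad
N_\pm=\begin{pmatrix}1&1&0\\0&0&\pm1\\0&0&1\end{pmatrix}.$$

A \emph{machine} has a finite set $Q$ of states, including distinct states $q_0$ and $q_1$, a finite alphabet $\Gamma$, and finitely many instructions
$$(q,\gamma,\delta)\mapsto(q',u',v',N).$$
Here $q\neq q_1$, the letters $\gamma,\delta$ lie in $\Gamma$, the words $u',v'$ lie in the free monoid $\Gamma^*$, and $N\in\{1,N_x,N_y,N_+,N_-\}$. There is at most one instruction for each $(q,\gamma,\delta)$. A \emph{configuration} is an element of $Q\times\Gamma^*\times\Gamma^*$. The displayed instruction takes $(q,u\gamma,v\delta)$ to $(q',uu',vv')$ and \emph{prints} $N$. A run is \emph{successful} if it ends at $(q_1,\emptyset,\emptyset)$, where $\emptyset$ is the empty word. If a successful run has $m$ steps, printing $N_1,\dots,N_m$, then its \emph{output} is the row $(1,1,0)N_m\cdots N_1$.

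\begin{lemma}\label{machine}
From $e\in\N$ one can compute a machine with the following properties.
\begin{enumerate}
\item[$(1)$] Every successful run of $m$ steps that starts in state $q_0$ has output $(1,1,r)$, where $r$ is the value of an expression in $\E_e$ whose words have length at most $m$.
\item[$(2)$] The value of every expression in $\E_e$ arises from some such run.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the expression $\sum_j\epsilon_jw_j$ as the string $w_1\epsilon_1w_2\epsilon_2\cdots$ in the symbols $x,y,+,-$. Multiplying $(1,1,0)$ by the corresponding matrices, in order, gives $(1,1,r)$, where $r$ is the value.

Two stacks can simulate a Turing machine~\cite{HU}. Our machine first checks that the second stack has a marker on top, and that the first stack ends in a marker followed by the string of an expression. It never looks below these markers. It then searches for the expression in $\E_e$. If it finds the expression, it prints the matrices of the string in reverse order, erases its work, and finally removes both markers and enters $q_1$. All other steps print the identity matrix.
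\end{proof}

\section{The ring $R(C,A)$}

Fix a recursively presented pair $(C,A)$, enumerations for which its table is r.e., and a $C$-basis $\B$ of $A$. We first define a set of rules for each $e\in\N$, using the machine of Lemma~\ref{machine}. The number $e$ will be chosen afterwards.

\begin{notation}
Let $S$ be the monoid $\Gamma^*\times\Gamma^*\times\N\times\N$, written multiplicatively, and let $\tau=(\emptyset,\emptyset,0,1)$. Fix an integer $\omega\geq 1$ larger than $|u'|+|v'|$ for all instructions. For $\sigma=(u,v,m,k)\in S$ put
$$\overline{\sigma}=(u,v,m,0)\qquad\text{and}\qquad \|\sigma\|=|u|+|v|+\omega(m+k).$$
If the run from $(q,u,v)$ is successful and has exactly $m$ steps, let $\val(\sigma,q)$ be its output. Otherwise let $\val(\sigma,q)=(0,0,0)$. Write $\val(\sigma,(q,i))$ for the $i$th entry, and set $\val(\sigma,*)=0$ for an additional symbol $*$. These polynomials are computable, have degree at most $m$, and do not depend on $k$. \hfill$\Box$
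\end{notation}

\begin{definition}
The alphabet $\mathcal{L}$ consists of the elements of $\B$, each of weight $1$, and the following \emph{plain} letters:
\begin{itemize}
\item $x$, $y$, $h$, and $s_n,t_n$ $(n\in\N)$, each of weight $1$;
\item $[\sigma]$ for $\sigma\in S\setminus\{1\}$, of weight $\|\sigma\|+1$;
\item $[\sigma,\rho]$ for $\sigma\in S$ and $\rho\in(Q\times\{1,2,3\})\cup\{*\}$, of weight $\|\sigma\|+1$.
\end{itemize}
We let $[1]$ denote the empty word. A word is \emph{plain} if all its letters are.

The \emph{code words} are the words $x^2(yx)^ny^2$ $(n\in\N)$. List effectively all plain letters other than $x,y$, together with new symbols $\hat\lambda_i,\hat a_i$ $(i\in\N)$ of weight $1$. Assign to each item $\ell$ in turn the first code word $\theta(\ell)$ that is longer than those already assigned and longer than the weight of $\ell$. Put $\theta(x)=x$ and $\theta(y)=y$, and extend $\theta$ multiplicatively.

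Finally, fix a computable sequence $(E_n,\alpha_n,\beta_n,\beta_n')_{n\in\N}$, where $E_n$ is a finite set of plain words and $\alpha_n,\beta_n,\beta'_n:E_n\to\{0,1\}$. We arrange that every such quadruple occurs infinitely often, and that the words in $E_n$ contain no $s_m$ or $t_m$ with $m\geq n$. \hfill$\Box$
\end{definition}

\begin{definition}\label{rules}
There are four groups of rules. The first group runs the machine:
\begin{align*}
&\text{(M1)} && [\sigma][\sigma']\to[\sigma\sigma'] \quad (\sigma,\sigma'\neq1), \qquad [\sigma][\sigma',\rho]\to[\sigma\sigma',\rho]\quad(\sigma\neq 1);\\
&\text{(M2)} && h[\sigma]\to h[\overline\sigma] \quad(\sigma\neq\overline\sigma);\\
&\text{(M3)} && h[\sigma,\rho]\to\val(\sigma,\rho);\\
&\text{(M4)} && [\sigma\cdot(\gamma,\delta,1,0),(q,j)]\to\textstyle\sum_{i=1}^3[\sigma\cdot(u',v',0,0),(q',i)]\,N_{ij};\\
&\text{(M5)} && [\sigma\tau,*]\to[\sigma,*]+[\sigma,(q_0,3)].
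\end{align*}
There is a rule (M4) for each $\sigma$, each $j$, and each instruction $(q,\gamma,\delta)\mapsto(q',u',v',N)$. The second group decodes words:
\begin{align*}
&\text{(Z)} && \theta(\ell)\to\ell\quad(\ell\neq x,y\text{ a plain letter}),\qquad\theta(\hat\lambda_i)\to\lambda_i,\qquad\theta(\hat a_i)\to a_i.
\end{align*}
Here and below, elements of $A$ are expanded in the basis $\B$. The last two groups select coefficients and multiply elements of $A$. For $n\in\N$ and $b,b'\in\B$ they are
\begin{align*}
&\text{(S1)} && s_nwt_n\to\alpha_n(w) && (w\in E_n\cap\W);\\
&\text{(S2)} && s_nub\to\beta_n(u)\,b && (u\in E_n\cap\U);\\
&\text{(S3)} && bvt_n\to\beta'_n(v)\,b && (v\in E_n\cap\V);\\
&\text{(A1)} && bb'\to\text{the product of $b$ and $b'$ in }A;\\
&\text{(A2)} && bwb'\to0 && (\emptyset\neq w\in\U\cap\V).
\end{align*}
The sets $\W,\U,\V$ are defined by induction on the length of words. The set $\W$ consists of the plain words with no factor that is a left side of (M1)--(M5), (Z), or (S1). The set $\U$ consists of the words in $\W$ with no suffix $s_nu$ such that $u\in E_n\cap\U$. The set $\V$ consists of the words in $\W$ with no prefix $vt_n$ such that $v\in E_n\cap\V$. \hfill$\Box$
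\end{definition}

Thus $\W$ is the set of irreducible plain words. For a plain word $u$ and $b\in\B$, the word $ub$ is irreducible exactly when $u\in\U$, and $bu$ is irreducible exactly when $u\in\V$. All three sets contain the empty word, and they are decidable, uniformly in $e$.

\begin{definition}\label{sigma}
Let $\Sigma_e$ be the set of the following expressions, each obtained by applying $\theta$ to both sides of an equation and subtracting:
\begin{enumerate}
\item[$(1)$] those given by the rules (M1)--(M5), (S1)--(S3), and (A2), where $b,b'$ are replaced by arbitrary symbols $\hat a_i,\hat a_j$, and right sides are written as signed sums of words;
\item[$(2)$] those given by the table of $(C,A)$, written in the symbols $\hat\lambda_i,\hat a_i$;
\item[$(3)$] those given by $\hat\lambda_ix=x\hat\lambda_i$ and $\hat\lambda_iy=y\hat\lambda_i$.
\end{enumerate}
The set $\Sigma_e$ does not depend on $\B$, and it is r.e., uniformly in $e$. By Kleene's recursion theorem~\cite[Chapter 11]{Rogers} there is an $e$ with
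$$\E_e=\Sigma_e.$$
We fix this $e$, and define $R(C,A)=C\langle\mathcal{L}\rangle/\J$. \hfill$\Box$
\end{definition}

\begin{lemma}\label{small}
If all words of an expression in $\Sigma_e$ have length at most $m$, then its value lies in $\J_m$.
\end{lemma}

\begin{proof}
Each word of the expression has the form $\theta(w)$. Using (Z), decode the code words that were substituted into $w$. This changes the value by an element of $\J_m$, and produces only words of weight at most $m$.

For an expression of type (1), the result is a $C$-linear combination of differences $L-f$ of rules, with $L$ of weight at most $m$. This is because the rules are linear in $b$ and in $b'$. For a table entry $a_ia_j=a_k$, the result is such a combination of the rules (A1). In all remaining cases the result is $0$.
\end{proof}

\begin{lemma}\label{resolvable}
All ambiguities are resolvable.
\end{lemma}

\begin{proof}
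Call the rules (S1)--(S3), (A1), (A2) \emph{outer}. An outer left side begins with some $s_n$ or a letter of $\B$, ends with some $t_n$ or a letter of $\B$, and has no letter of $\B$ in its interior. None of its proper factors is a left side, by the definitions of $\W,\U,\V$ and the condition on $E_n$. The other left sides contain no $s_n$, $t_n$, or letter of $\B$. So an outer left side can only meet another outer left side, in a proper overlap.

Let $L=pz$ and $L'=zp'$ be outer left sides, with $p,z,p'$ nonempty. Suppose first that $z$ begins with $s_m$ and ends with $t_n$. Then $s_m$ lies in the interior of $L$, which ends with $t_n$, so $m<n$. Likewise $t_n$ lies in the interior of $L'$, which begins with $s_m$, so $n<m$. This is impossible. Hence $z$ begins or ends with a letter $b\in\B$, and then $z=b$. The first rule multiplies $b$ on the left by $0$, $1$, or an element of $A$. The second does the same on the right. Both rules are available for every letter of $\B$, with the same multipliers. So the ambiguity is resolved by associativity of $A$.

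In a code word, $x^2$ occurs only at the beginning and $y^2$ only at the end. Hence the rules (Z) have no ambiguities with one another. They have none with (M1)--(M5), whose left sides contain neither $x$ nor $y$.

It remains to treat (M1)--(M5). The monoid $S$ is cancellative and the machine is deterministic, so each letter $[\sigma,\rho]$ is the left side of at most one rule. The overlaps are
$$[\sigma][\sigma'][\sigma''],\qquad[\sigma][\sigma'][\sigma'',\rho],\qquad h[\sigma][\sigma'],\qquad h[\sigma][\sigma',\rho].$$
In each case both reductions lead to the same result, namely $[\sigma\sigma'\sigma'']$, $[\sigma\sigma'\sigma'',\rho]$, $h[\overline{\sigma\sigma'}]$, and $\val(\sigma\sigma',\rho)$, respectively.

The inclusions arise when (M4) or (M5) applies to the last letter of $[\sigma'][\sigma,\rho]$ or of $h[\sigma,\rho]$. Those of the first kind are resolvable because the families (M4) and (M5) are closed under replacing $\sigma$ by $\sigma'\sigma$. For (M4) inside (M3) we need
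$$\val(\sigma\cdot(\gamma,\delta,1,0),q)=\val(\sigma\cdot(u',v',0,0),q')\,N,$$
which is immediate from the definition of $\val$.

Finally, consider $h[\sigma\tau,*]$, where $\sigma=(u,v,m,k)$. This word has weight greater than $m$. Rule (M3) gives $0$. Rule (M5), followed by (M3), gives $\val(\sigma,(q_0,3))$. By Lemma~\ref{machine}(1), the latter is $0$ or the value of an expression in $\E_e=\Sigma_e$ whose words have length at most $m$. So it lies in $\J_m$, by Lemma~\ref{small}.
\end{proof}

\begin{proposition}\label{normalform}
The ring $R=R(C,A)$ contains $C$ and $A$, and each $f\in R$ can be written uniquely as a finite sum
$$f=\sum_{w\in\W}f_w\,w+\sum_{u\in\U,\ v\in\V}u\,f_{u,v}\,v\qquad(f_w\in C,\ f_{u,v}\in A).$$
\end{proposition}

\begin{proof}
A word $bwb'$, with $b,b'\in\B$ and $w$ plain, is reducible: either (A1) or (A2) applies, or one of $bw$ and $wb'$ is reducible. So an irreducible word contains at most one letter of $\B$. No left side has such a letter in its interior. Hence the irreducible words are those in $\W$ and those of the form $ubv$ with $u\in\U$, $b\in\B$, $v\in\V$. Now apply Theorem~\ref{diamond}. By (A1), the inclusion of $A$ is multiplicative.
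\end{proof}

\begin{proposition}\label{fp}
The ring $R=R(C,A)$ is finitely presented over $\Z$, on the generators $x,y$.
\end{proposition}

\begin{proof}
The natural map $\pi:\Z\langle x,y\rangle\to R$ is onto, by (Z). It kills the values of $\Sigma_e$, by Lemma~\ref{small}. Let $T$ be the quotient of $\Z\langle x,y\rangle$ by these values.

By parts (2) and (3) of Definition~\ref{sigma}, the map $\lambda_i\mapsto\theta(\hat\lambda_i)$ makes $T$ a $C$-algebra, and $a_i\mapsto\theta(\hat a_i)$ is a homomorphism $A\to T$ of $C$-algebras. Use this homomorphism on $\B$, and send each plain letter $\ell$ to $\theta(\ell)$. The resulting map $C\langle\mathcal{L}\rangle\to T$ respects all the rules. It induces a map $R\to T$ that fixes $x$ and $y$. So $\ker\pi$ is generated by the values of $\Sigma_e$.

Now regard each plain letter $\ell$ as an abbreviation for the word $\theta(\ell)$. The monoid $S$ has finitely many standard generators $g$. For $\sigma\in S$, let $\widetilde\sigma$ be the product of the $[g]$ along a fixed factorization of $\sigma$ into these generators. Let $\mathbf{r}_q$ be the row $([1,(q,i)])_{i=1,2,3}$. Consider the following finitely many relations, all of which hold in $R$:
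\begin{enumerate}
\item[(a)] $[g][g']=[g'][g]$, for generators $g,g'$ of different factors of $S$;
\item[(b)] $\widetilde\sigma_1\,\mathbf{r}_q=\widetilde\sigma_2\,\mathbf{r}_{q'}N$ for each instruction, where $\sigma_1=(\gamma,\delta,1,0)$ and $\sigma_2=(u',v',0,0)$;
\item[(c)] $h\,\mathbf{r}_{q_1}=(1,1,0)$;
\item[(d)] $([\tau]-1)[1,*]=[1,(q_0,3)]$;
\item[(e)] $h([\tau]-1)=0$.
\end{enumerate}
Work in $\Z\langle x,y\rangle$ modulo these relations. By (a), the map $\sigma\mapsto\widetilde\sigma$ is multiplicative.

Let $r$ be the value of an expression in $\Sigma_e=\E_e$. By Lemma~\ref{machine}(2), some successful run from a configuration $(q_0,u,v)$ has output $(1,1,r)$. Let $m$ be its number of steps, and put $\sigma=(u,v,m,0)$. Applying (b) $m$ times and then (c) gives $h\widetilde\sigma\,\mathbf{r}_{q_0}=(1,1,r)$. Therefore, by (d), (a), and (e),
$$r=h\widetilde\sigma\,[1,(q_0,3)]=h\widetilde\sigma\,([\tau]-1)[1,*]=h([\tau]-1)\,\widetilde\sigma\,[1,*]=0.$$
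So (a)--(e) generate $\ker\pi$.
\end{proof}

\begin{remark}\label{fg}
If the pair $(C,A)$ is not recursively presented, omit the letters $h,[\sigma],[\sigma,\rho]$ and the rules (M1)--(M5). No choice of $e$ is then needed. Proposition~\ref{normalform} holds with the same proof, and the resulting ring, again called $R(C,A)$, is generated by $x$ and $y$. \hfill$\Box$
\end{remark}

\section{The ideals of $R(C,A)$}

Write $R=R(C,A)$, and let $A^1=C\oplus A\subseteq R$. We call the elements $f_w$ and $f_{u,v}$ in Proposition~\ref{normalform} the \emph{coordinates} of $f$.

\begin{lemma}\label{absorb}
For all $a,a'\in A$ we have
$$Ra\subseteq\sum_{u\in\U}uA^1a,\qquad aR\subseteq\sum_{v\in\V}aA^1v,\qquad aRa'\subseteq aA^1a'.$$
\end{lemma}

\begin{proof}
We may assume that $A\neq0$. We prove that $pa\in\sum_u uA^1a$ for all $a$, by induction on the weight of the word $p$. If $p$ is reducible, reduce it. If $p\in\U$, there is nothing to prove. Otherwise $p=p'z$, where $zb$ is a left side of (S2), (A1), or (A2) for every $b\in\B$. Then $za\in A^1a$, and the inductive hypothesis applies to $p'$. The second inclusion is symmetric.

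For the third, consider $apa'$ and again use induction on the weight of $p$. We may assume that $p$ is nonempty and irreducible. If $p=p'bp''$ with $b\in\B$, apply the inductive hypothesis first to $p'$ and then to $p''$. If $p\in\U\cap\V$, then $apa'=0$. Otherwise (S2) or (S3) removes a nonempty suffix or prefix of $p$, at the cost of a scalar factor.
\end{proof}

We can now prove our main result. Call $(I,J)$ \emph{admissible} if $I$ is an ideal of $C$, $J$ is an ideal of $A$, and $IA\subseteq J$. Order these by inclusion in each component.

\begin{theorem}\label{main}
Let $(C,A)$ be a pair. There is a ring $R$ on two generators that contains $C$ and $A$, is finitely presented if $(C,A)$ is recursively presented, and has the following properties.
\begin{enumerate}
\item[$(1)$] The map $(I,J)\mapsto IR+RJR$ is an order-isomorphism from the set of admissible $(I,J)$ onto the lattice of ideals of $R$. Its inverse is $\mathfrak a\mapsto(\mathfrak a\cap C,\mathfrak a\cap A)$.
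\item[$(2)$] The product of the ideals corresponding to $(I,J)$ and $(I',J')$ corresponds to $(II',\,IJ'+I'J+JJ')$.
\item[$(3)$] The center of $R$ is $C$, and $ARA=A^2$. In particular, if $A$ has an identity $1_A$, then $A=1_AR1_A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $R=R(C,A)$. The assertions about generators and relations are Proposition~\ref{fp} and Remark~\ref{fg}.

(1) Let $f\in R$, and let $E$ be a finite set containing all words $w,u,v$ that index its nonzero coordinates. If $E_n=E$, then (S1)--(S3) give
$$s_nft_n=\sum_w\alpha_n(w)f_w+\sum_{u,v}\beta_n(u)\beta'_n(v)f_{u,v}.$$
The three functions on $E$ can be prescribed arbitrarily. So every coordinate of $f$ has the form $s_nft_n$. It follows that $f$ lies in an ideal $\mathfrak a$ if and only if all its coordinates do. Hence $\mathfrak a=IR+RJR$, where $I=\mathfrak a\cap C$ and $J=\mathfrak a\cap A$, and this $(I,J)$ is admissible.

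Conversely, let $(I,J)$ be admissible. By Lemma~\ref{absorb}, $RJR=\sum_{u,v}uJv$. Also $IR=\sum_wIw+\sum_{u,v}u(IA)v$. So $IR+RJR$ consists of the elements whose coordinates $f_w$ lie in $I$ and whose coordinates $f_{u,v}$ lie in $J$. By the uniqueness in Proposition~\ref{normalform}, this ideal meets $C$ in $I$ and $A$ in $J$.

(2) The elements of $C$ are central, and Lemma~\ref{absorb} gives $JRJ'=JJ'$. The formula follows.

(3) The equality $ARA=A^2$ is the case $J=J'=A$ of the preceding one. Let $f$ be central. Choose $n$ with $E_n=\emptyset$, larger than the index of every $s_m$ and $t_m$ in the normal form of $f$. If $p$ is a word of this normal form, then $s_np$ and $ps_n$ are irreducible. The equation $s_nf=fs_n$ therefore forces every such $p$ to be empty. So $f\in C$.
\end{proof}

\begin{corollary}\label{fields}
Let $K$ be any field.
\begin{enumerate}
\item[$(1)$] Every recursively presented $K$-algebra $A$ embeds in a finitely presented $K$-algebra $R$ on two generators, so that $J\mapsto RJR$ is a product-preserving order-isomorphism from the ideals of $A$ onto the proper ideals of $R$. Thus $M=RAR$ is the unique maximal ideal of $R$, and $\Spec(R)\setminus\{M\}$ is homeomorphic to $\Spec(A)$.
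\item[$(2)$] Every nonzero recursively presented commutative $K$-algebra $C$ is the center of a finitely presented $K$-algebra $R$ on two generators, so that $I\mapsto IR$ is a product-preserving order-isomorphism between the ideal lattices. Thus $\Spec(R)$ is homeomorphic to $\Spec(C)$.
\end{enumerate}
Both statements hold for arbitrary algebras of countable dimension, if $R$ is not required to be finitely presented.
\end{corollary}

\begin{proof}
Write $A=K\otimes_{K_0}A_0$, respectively $C=K\otimes_{K_0}C_0$. Here $K_0$ is a finitely generated subfield of $K$, and $A_0$, respectively $C_0$, is recursively presented over $K_0$. Let $R_0$ be $R(K_0,A_0)$, respectively $R(C_0,0)$.

Take a finite presentation of $R_0$ as a ring, and read it over $K_0$. This presents $K_0\otimes_\Z R_0$. Add the relations $\lambda\otimes1=1\otimes\lambda$ for a finite set of field generators $\lambda$ of $K_0$. They imply the same relation for all $\lambda\in K_0$. So we have a finite presentation of $R_0$ as a $K_0$-algebra, and $R=K\otimes_{K_0}R_0$ is finitely presented over $K$.

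The algebra $R$ satisfies the same rules as $R_0$, and has the same normal form with extended coefficients. Nothing else was used in Lemma~\ref{absorb} or in the proof of Theorem~\ref{main}(1)--(3). So those statements hold for $R$. Over a field the admissible pairs are $(0,J)$ and $(K,A)$, and when $A=0$ they are the pairs $(I,0)$. Primes and their topology are determined by inclusions and products of ideals, which gives the assertions about spectra.

For the last statement, take $K_0$ countable and use Remark~\ref{fg}.
\end{proof}

\begin{example}
Let $K$ be a finitely generated field, and let $A$ be the localization of $K[z]$ at the ideal $(z)$. Then $A$ is a corner of the algebra $R$ in Corollary~\ref{fields}(1). So $z$ lies in the Jacobson radical of $R$, which is therefore not nil. This is a finitely presented counterpart of Beidar's example~\cite{Beidar}. \hfill$\Box$
\end{example}

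\section{Prime spectra}

Give the power set $\mathcal P(\N)$ the topology with basic open sets $\{\xi\mid F\subseteq\xi\}$, for $F$ finite. A space is \emph{quasi-Polish}~\cite{dB} if it is homeomorphic to a subspace
$$\{\xi\in\mathcal P(\N)\mid \text{for all }n,\ \xi\in U_n\text{ implies }\xi\in V_n\},$$
where the $U_n$ and $V_n$ are open. It is \emph{precomputable quasi-Polish}~\cite{dBPS} if the $U_n$ and $V_n$ can be taken to be unions of uniformly r.e.\ families of basic open sets. Polish spaces and second countable locally compact sober spaces are quasi-Polish, as are open subsets of quasi-Polish spaces. Euclidean spaces and the Baire space $\N^\N$ are precomputable quasi-Polish.

Let $\prec$ be a transitive relation on $\N$. A \emph{rounded set} is a nonempty $\xi\subseteq\N$ with two properties: $i\prec j\in\xi$ implies $i\in\xi$, and for all $i,j\in\xi$ there is $k\in\xi$ with $i\prec k$ and $j\prec k$. The rounded sets form a subspace $X_\prec$ of $\mathcal P(\N)$. We need the following result from~\cite[Section 4.1]{dBPS}; its second sentence is the relativization of the first.

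\begin{theorem}[de Brecht, Pauly, Schr\"oder]\label{rounded}
The precomputable quasi-Polish spaces are, up to homeomorphism, the spaces $X_\prec$ with $\prec$ transitive and r.e. The quasi-Polish spaces are the spaces $X_\prec$ with $\prec$ transitive.
\end{theorem}

\begin{lemma}\label{monomial}
For every field $K$ and transitive relation $\prec$ on $\N$, there is a $K$-algebra $A$ of countable dimension with $\Spec(A)$ homeomorphic to $X_\prec$. If $\prec$ is r.e., then $A$ is recursively presented.
\end{lemma}

\begin{proof}
Write $\prec$ as the union of an increasing sequence of finite transitive relations $\prec_n$, chosen computably if $\prec$ is r.e. Let $(k_n)$ be a computable sequence that takes each value in $\N$ infinitely often. Put $\Delta_n=\{m<n\mid k_m\prec_nk_n\}$. If $\Delta_n=\{m_1<\dots<m_r\}$, take new letters $\ell_{n,0},\dots,\ell_{n,r}$, said to have \emph{index} $n$, and define recursively
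$$W_n=\ell_{n,0}W_{m_1}\ell_{n,1}\cdots W_{m_r}\ell_{n,r}.$$
Let $A$ have as a basis the nonempty factors of the words $W_n$. The product of two basis words is their concatenation if this is a basis word, and $0$ otherwise. The index of a word is the largest index of its letters. Induction on $n$ gives the following facts.
\begin{enumerate}
\item[(a)] If a letter of index $m<n$ occurs in $W_n$, then $m\in\Delta_n$.
\item[(b)] A factor of $W_n$ that has index $m$ is a factor of $W_m$.
\item[(c)] The letters of index $m$ in $W_n$ lie in pairwise disjoint copies of $W_m$, and each such letter occurs once in $W_m$. So a basis word containing the same letter of index $m$ three times contains $W_m$.
\end{enumerate}
By (b), the set of basis words is decidable when $\prec$ is r.e. So in that case $A$ is recursively presented. We also have the following.
\begin{enumerate}
\item[(d)] Suppose that a word $u$ of index $m$ occurs in $f\in A$, that $m\in\Delta_n$, and that $n$ exceeds all indices in $f$. Then $W_n\in AfA$.
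\end{enumerate}
Indeed, write $W_n=pup'$. For a word $u'$ of $f$, the word $pu'p'$ has index $n$ and has the same first and last letters as $W_n$. By (b), it is zero unless $u'=u$.

For $\xi\in X_\prec$, let $P_\xi$ be the span of the basis words whose index $n$ satisfies $k_n\notin\xi$. This is a proper ideal, by (a). Let $f,g\notin P_\xi$. Since $\xi$ is rounded, (d) gives an $n$ with $k_n\in\xi$ and $W_n\in AfA\cap AgA$. Choose $n',n''$ with $k_{n'},k_{n''}\in\xi$, $n\in\Delta_{n'}$, and $n'\in\Delta_{n''}$. Then $n\in\Delta_{n''}$ too, so $W_{n''}$ contains two disjoint copies of $W_n$. Hence $W_{n''}$ lies in $(AfA)(AgA)$ but not in $P_\xi$. Thus $P_\xi$ is prime.

Conversely, let $P$ be prime, and put $\Omega=\{n\mid W_n\notin P\}$. If a letter $\ell$ of index $n$ lies outside $P$, then so does some word $\ell u\ell u'\ell$, and $n\in\Omega$ by (c). With (b), this shows that a basis word lies outside $P$ exactly when its index is in $\Omega$. In particular, $\Omega\neq\emptyset$.

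For $m,m'\in\Omega$, some word containing two disjoint copies each of $W_m$ and $W_{m'}$ lies outside $P$. Its index $n\in\Omega$ exceeds $m$ and $m'$, so $m,m'\in\Delta_n$. By repeating the argument, we can take $n$ arbitrarily large. It follows that
$$\xi=\{k\mid k\prec k_n\text{ for some }n\in\Omega\}$$
is rounded and contains $k_m$ for all $m\in\Omega$. Suppose that $k_j\in\xi$, say $k_j\prec k_m$ with $m\in\Omega$. Then $j\in\Delta_n$ for all sufficiently large $n\in\Omega$ with $m\in\Delta_n$, and so $j\in\Omega$. Thus $P$ and $P_\xi$ contain the same basis words. An element of $P\setminus P_\xi$ would give $W_n\in P$ for some $n\in\Omega$, by (d). Hence $P=P_\xi$.

The bijection $\xi\mapsto P_\xi$ is a homeomorphism, because $f\notin P_\xi$ if and only if $k_n\in\xi$ for the index $n$ of some word of $f$, and every $k\in\N$ is some $k_n$.
\end{proof}

\begin{theorem}\label{spectra}
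Let $K$ be a finitely generated field. The following are equivalent for a topological space $X$.
\begin{enumerate}
\item[$(1)$] $X$ is precomputable quasi-Polish.
\item[$(2)$] $X$ is homeomorphic to $\Spec(R)\setminus\{M\}$, where $R$ is a finitely presented $K$-algebra with a unique maximal ideal $M$, and $M$ is r.e.
\item[$(3)$] $X$ is homeomorphic to $D(I)$, for an r.e.\ ideal $I$ of a recursively presented $K$-algebra.
\end{enumerate}
Likewise, for a countable field $K$, the quasi-Polish spaces are exactly the spaces $\Spec(R)\setminus\{M\}$ with $R$ a finitely generated $K$-algebra having a unique maximal ideal $M$. They are also exactly the open subsets of spectra of countable rings.
\end{theorem}

\begin{proof}
That (1) implies (2) follows from Theorem~\ref{rounded}, Lemma~\ref{monomial}, and Corollary~\ref{fields}(1). The ideal $M$ is r.e.\ because it is generated by the words $\theta(\hat a_i)$. That (2) implies (3) is clear, with $I=M$.

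Assume (3). Enumerate the algebra as $\{r_i\}$, so that the equations $r_i+r_j=r_k$ and $r_ir_j=r_k$, and the statements $r_i\in I$, can be recursively enumerated. The map $P\mapsto\{i\mid r_i\notin P\}$ embeds $D(I)$ in $\mathcal P(\N)$. Its image consists of the sets $\xi$ with the following properties:
\begin{itemize}
\item if $r_k=0$, then $k\notin\xi$;
\item if $r_k=r_i+r_j$ and $k\in\xi$, then $i\in\xi$ or $j\in\xi$;
\item if $r_k=r_ir_j$ and $k\in\xi$, then $i,j\in\xi$;
\item if $i,j\in\xi$, then there are $k\in\xi$ and $l\in\N$ with $r_k=r_ir_lr_j$;
\item there is $k\in\xi$ with $r_k\in I$.
\end{itemize}
This is an r.e.\ list of implications between effectively open sets, which proves (1). The last two statements follow by the same arguments, with the references to computability omitted.
\end{proof}

Order any $T_0$ space by setting $p\leq q$ when $q$ lies in the closure of $\{p\}$. On a prime spectrum this order is inclusion.

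\begin{corollary}\label{posets}
Let $K$ be a countable field.
\begin{enumerate}
\item[$(1)$] A $T_0$ space with a greatest element is the spectrum of a finitely generated $K$-algebra if and only if it is quasi-Polish.
\item[$(2)$] A nonempty chain is order-isomorphic to the spectrum of a finitely generated $K$-algebra if and only if it is complete and order-embeds in $\R$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The greatest element is a closed point whose only neighborhood is the whole space. So the space is determined by the open complement of this point, and Theorem~\ref{spectra} applies.

(2) A totally ordered spectrum has a greatest element, and it is closed under nonempty intersections~\cite[Proposition 3]{AAMS}. So it is complete. If the ring is $\{r_i\}_{i\in\N}$, then $P\mapsto\sum_{r_i\in P}2^{-i}$ embeds it in $\R$.

Conversely, let $L$ be the opposite of a complete chain that embeds in $\R$, and let $\bot$ be its least element. There is a countable $B\subseteq L\setminus\{\bot\}$ that meets every nonempty open interval of $L$ and contains every element with an immediate predecessor. For $b\in B$ and $z\in L$, write $b\prec z$ if $b<z$, or if $b=z$ and $z$ has an immediate predecessor. The rounded subsets of $B$ are the sets $\{b\mid b\prec z\}$ with $z\neq\bot$, and $z$ is recovered as the supremum. Inclusion of primes corresponds to reverse inclusion of rounded sets. So Lemma~\ref{monomial} and Corollary~\ref{fields} give the required algebra.
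\end{proof}

A poset satisfies KAP if, whenever $p<q$, there are $p\leq p'<q'\leq q$ with nothing strictly between $p'$ and $q'$. Questions 34, 35, and 41 of~\cite{AAMS} ask whether the spectrum of a ring can fail KAP, whether it can fail a related condition DD, and whether either can happen for a totally ordered spectrum. Condition DD requires, in particular, that each element be the greatest lower bound of a subset of $\mathcal R$. Here $\mathcal R$ is the set of elements that are not the greatest lower bound of any downward directed set without a least element.

\begin{corollary}\label{interval}
Over every field there is a finitely presented algebra $R$ such that $(\Spec(R),\subseteq)\cong([0,1],\leq)$. This spectrum satisfies neither \emph{KAP} nor \emph{DD}.
\end{corollary}

\begin{proof}
Let $\prec$ be the usual strict order on the rationals in $(0,1)$. Its rounded sets are the sets $\{q\mid q<z\}$, for real $z\in(0,1]$. Apply Lemma~\ref{monomial} and Corollary~\ref{fields}(1). The interval $[0,1]$ has no adjacent elements, so KAP fails. Its subset $\mathcal R$ is $\{1\}$, so DD fails.
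\end{proof}

\section{The additional ideal}

When $A$ is unital, one might hope for a finitely presented algebra with exactly the ideals of $A$, as in Corollary~\ref{fields}(2). This is impossible in general, even if we ignore products and ask only for finite generation.

\begin{proposition}
Let $K$ be a field, and let $A$ be the algebra of sequences of $2\times2$ matrices over $K$ that are eventually constant and diagonal. Then $A$ is unital and recursively presented, but its ideal lattice is not that of any finitely generated ring or algebra.
\end{proposition}

\begin{proof}
Let $T$ be finitely generated, and let $J_1+J_2=T$ for ideals $J_1,J_2$. Choose $f\in J_1$ with $1-f\in J_2$. Let $I$ be the ideal generated by $f-f^2$ and the commutators of $f$ with the generators of $T$. Then $I$ is finitely generated, $I\subseteq J_1\cap J_2$, and $f$ is a central idempotent modulo $I$. So the ideals $J_1'=I+TfT$ and $J'_2=I+T(1-f)T$ satisfy
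$$J'_i\subseteq J_i,\qquad J'_1+J'_2=T,\qquad J'_1\cap J'_2\text{ is finitely generated}.$$
The existence of such $J_1',J_2'$ is a property of the lattice, since the finitely generated ideals are its compact elements.

In $A$, let $J_i$ consist of the sequences whose eventual value lies in $Ke_{ii}$. Suppose that $J'_i\subseteq J_i$ and $J'_1+J'_2=A$. Then each $J'_i$ contains a sequence with nonzero eventual value, and hence contains all but finitely many of the coordinate ideals. Also $J_1\cap J_2$ is the direct sum of all the coordinate ideals. So $J'_1\cap J'_2$ is an infinite direct sum of coordinate ideals, and is not finitely generated.
\end{proof}

The spectrum of a unital ring is compact, so a point must certainly be added in Theorem~\ref{spectra} when $X$ is not compact. It can be needed when $X$ is compact as well.

\begin{proposition}
There is a compact quasi-Polish space that is not the prime spectrum of any unital ring.
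\end{proposition}

\begin{proof}
Let $H=\R\times\N^\N$, with first coordinate $t$, and let $X=H\cup\{p,p'\}$. Declare $U\subseteq X$ open if the following hold: $U\cap H$ is open in $H$; if $p\in U$, then $U\supseteq\{t>-\varepsilon\}$ for some $\varepsilon>0$; and if $p'\in U$, then $U\supseteq\{t<\varepsilon\}$ for some $\varepsilon>0$. A neighborhood of $p$ and a neighborhood of $p'$ always cover $X$, so $X$ is compact.

Form the disjoint union of the spaces $\{t>-1/n\}$ $(n\geq1)$, and add a point whose neighborhoods contain almost all of them. This Polish space maps continuously and openly to $X$, with the new point going to $p$. Together with its analogue for $p'$, it covers $X$. A $T_0$ space that is a continuous open image of a Polish space is quasi-Polish~\cite[Theorem 40]{dB}, so $X$ is quasi-Polish.

Suppose that $X=\Spec(T)$. For $a\in T$, let $Y(a)$ be the set of primes modulo which $a$ is not nilpotent. An ideal containing no power of $a$ lies in a prime containing no power of $a$. Consequently $Y(a)$ is compact, and for every closed set $F$ disjoint from $Y(a)$, a single power of $a$ lies in all members of $F$.

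The points $p,p'$ are distinct maximal ideals. Choose $f\in p'$ with $1-f\in p$. Then $Y(f-f^2)$ is a compact subset of $H$, so it misses some $z\in H$ with $t(z)=0$. Every neighborhood of $p$ contains $z$. Hence $z\subseteq p$, and $z\in Y(f)$.

For $\varepsilon>0$ the set $\{t\leq-\varepsilon\}\cup\{p'\}$ is closed, and $p'\notin Y(f)$. So $Y(f)\cap\{t\leq-\varepsilon\}$ is a compact subset of $H$, and is therefore nowhere dense. It follows that there are points $z_k\in H\setminus Y(f)$ converging to $z$ in $H$. The set $\{z_k\mid k\in\N\}\cup\{z,p,p'\}$ is closed and disjoint from $Y(f-f^2)$. So there is an $n$ with $f^n(1-f)^n\in z_k$ for all $k$. Since $f$ is nilpotent modulo $z_k$, the element $1-f$ is invertible modulo $z_k$. Thus $f^n\in z_k$ for all $k$, and hence $f^n\in z$. This contradicts $z\in Y(f)$.
\end{proof}

Our results therefore do not describe the whole spectrum of a noncommutative unital ring with several maximal ideals. We leave this as a question.

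\begin{question}
Which compact quasi-Polish spaces are prime spectra of unital rings? Is the spectrum of every recursively presented unital algebra homeomorphic to that of a finitely presented algebra?
\end{question}

\end{document}
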